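\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Capitulation of ideal classes in cyclotomic extensions of prime conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

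\begin{abstract}
Gras conjectured that the $p$-class group of a totally real number field $K$ capitulates in $K(\mu_\ell)$ for infinitely many primes $\ell$. We prove this for every prime $p$, including $p=2$, that does not divide the degree of the Galois closure of $K$. The primes $\ell$ have positive density and their Frobenius can be prescribed. Capitulation occurs in a subextension of explicit degree, which is the least possible when $K$ is abelian. The method also applies to fields that are not totally real. The primes $p$ dividing the degree of the Galois closure are not treated.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the ideal classes of a number field $K$ that capitulate, i.e. become principal, in $K(\mu_\ell)$ for a prime number $\ell$. If $K$ is totally real, all its classes capitulate in some cyclotomic extension. This was proved by Kurihara \cite{Kur} after work of Gras \cite{Gra97}, and generalized by Bosca \cite{Bos} and Jaulent \cite{Jau}. These constructions use new ramified primes for each generator of the class group. On the basis of extensive computations, Gras conjectured that one prime is always enough (\cite[Conjecture 1.2]{Gra22a}, see also \cite{Gra21, Gra22b}).

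\begin{conj}[Gras]
Let $K$ be a totally real field, and let $p^e$ be the exponent of its $p$-class group. This group capitulates in $K(\mu_\ell)$ for infinitely many primes $\ell\equiv1\pmod{2p^N}$, $N\ge e$.
\end{conj}

We prove the semisimple case of the conjecture, that is, the case where $p$ does not divide the degree of the Galois closure of $K$. No assumption is made on the class group. We do not prove the conjecture for the remaining primes $p$.

For a prime $\ell\equiv1\pmod{2p^n}$ unramified in $K$, let $k_n$ be the subfield of $\Q(\mu_\ell)$ of degree $p^n$, which is real. Put $K_n=Kk_n$, let $\gamma$ generate $\Gal(K_n/K)$, and let $C_n$ be the $p$-class group of $K_n$. We write $C=C_0$.

Suppose that $K/\Q$ is Galois with group $G$ of order prime to $p$, and let $c\in G$ be a complex conjugation. Call a simple $\F_p[G]$-module $M$ \emph{even} if it is non-trivial and $M^c\neq0$. For a $\Z_p[G]$-module $X$, let $X^+$ be the sum of its components belonging to even modules. If $K$ is totally real then $C_n^+=C_n$, because the class number of $k_n$ is prime to $p$ (\cite[Theorem 10.4]{Was}). Finally, let $\lambda=\lambda_p$ be the largest multiplicity of a simple module in a composition series of $C^+$.

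\begin{thmA}
Let $K/\Q$ be a finite Galois extension with group $G$. Let $\sigma\in G$, let $\Sigma$ be a finite set of primes and let $m$ be a positive integer, such that:
\begin{itemize}
\item every $p\in\Sigma$ is prime to $\#G$, and $2p^{\max(1,\lambda_p)}$ divides $m$;
\item $c\in\langle\sigma\rangle$;
\item $\sigma$ is trivial on $K\cap\Q(\mu_m)$.
\end{itemize}
Then there is a set of positive density of primes $\ell\equiv1\pmod m$, with Frobenius in $G$ conjugate to $\sigma$, such that for all $p\in\Sigma$ and all $n\ge\lambda=\lambda_p$ with $\ell\equiv1\pmod{2p^n}$:
\begin{itemize}
\item $C^+$ capitulates in $K_\lambda$;
\item the norm $C_n^+\to C_\lambda^+$ is an isomorphism;
\item $C_n^+$ is killed by $p^\lambda$ and by $(\gamma-1)^\lambda$.
\end{itemize}
\end{thmA}

The second hypothesis is empty for totally real fields. In particular we can ask $\ell$ to be inert in a cyclic field.

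\begin{coro}\label{coro:cyclic}
Let $K$ be a real cyclic field of degree prime to $p$ with $K\cap\Q(\mu_p)=\Q$. For each $N\ge\max(1,\lambda)$ there is a set of positive density of primes $\ell\equiv1\pmod{2p^N}$, inert in $K$, such that $C$ capitulates in $K_\lambda$. There is no prime $\ell$ for which $C$ capitulates in a layer $K_n$ with $n<\lambda$.
\end{coro}

\begin{proof}
The field $K\cap\Q(\mu_{2p^N})$ has degree prime to $p$, so it lies in $\Q(\mu_p)$ and equals $\Q$. Apply Theorem A with $\sigma$ a generator of $G$ and $m=2p^N$. The last claim is Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
The condition $K\cap\Q(\mu_p)=\Q$ is necessary for an inert prime $\ell\equiv 1\pmod p$ to exist. Gras showed in \cite[Theorem 4.6]{Gra22a} that one prime as in Corollary~\ref{coro:cyclic} gives a short proof of the real abelian Main Conjecture for $K$ and $p$. That statement is a known theorem, and the corollary makes his proof of it unconditional for these fields.
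\end{remark}

Applying Theorem A to a Galois closure gives the result on Gras's conjecture, with a single prime $\ell$ serving all $p$ at once.

\begin{thmB}
Let $K$ be a totally real field whose Galois closure has degree $d$, and let $m$ be a positive integer. There is a set of positive density of primes $\ell\equiv1\pmod m$ such that every ideal class of $K$ of order prime to $d$ capitulates in $K(\mu_\ell)$.

Given $p\nmid d$, there is an integer $\lambda$, depending only on $K$ and $p$, for which we can also require that the groups $C_n$ with $n\ge\lambda$ all have the same order and are killed by $p^\lambda$ and $(\gamma-1)^\lambda$.
\end{thmB}

The last part gives the stability of $\#C_n$ predicted by the refined conjecture in the introduction of \cite{Gra22b}. Gras notes in \cite{Gra21} that some fields which are not totally real appear to behave in the same way. One real place turns out to be enough.

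\begin{coro}
Let $K$ be a number field with a real place, and let $p$ divide neither its discriminant nor the degree of its Galois closure. Then the $p$-class group of $K$ capitulates in $K(\mu_\ell)$ for a set of primes $\ell$ of positive density.
\end{coro}

\begin{proof}
If $p=2$ the Galois closure $\tilde K$ has odd degree, and Theorem B applies. Otherwise $\tilde K\cap\Q(\mu_{2p^N})=\Q$ for all $N$, and we apply Theorem A to $\tilde K$ with $\sigma=c$ a complex conjugation fixing $K$. The $p$-class group of $K_n$ injects into that of $\tilde K_n$. For $n=0$ its image is fixed by $c$, hence lies in the plus part.
\end{proof}

We now describe the proof of Theorem A. Put $T=\gamma-1$. As in \cite{Gra22b}, the goal is to show that the norm element of $\Z_p[\Gal(K_n/K)]$ kills $C_n^+$. The condition we impose on the units modulo $\ell$ is of the kind used in \cite{Bos}. There, classes are made to capitulate by representing them by ramified primes. The primes above a single $\ell$ only generate a cyclic Galois module, so this cannot work for a class group of large rank. We argue in three steps instead.
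\begin{itemize}
\item Each relation $p^ex=0$ in $C^+$ lifts to a relation $p^e\tilde x+Ty=0$ in $C_n^+$. If the terms $y$ link the generators into a \emph{chain} modulo $(p,T)$, then $C_n^+$ is killed by an explicit ideal, whatever the terms of higher order are.
\item Modulo $(p,T)$, the term $y$ is given by a triple symbol. This symbol depends only on the Frobenius of $\ell$ in a field independent of $n$.
\item Chebotarev's theorem lets us prescribe the symbol. For $p=2$ it satisfies a symmetry, and the chain has to be built accordingly.
\end{itemize}
Symbols of this kind go back to R\'edei \cite{Red}, and their relation with Massey products and class groups in cyclic towers is developed by Sharifi \cite{Sha}. That a condition modulo $p$ at an auxiliary prime can control a problem modulo all powers of $p$ is familiar from Ramakrishna's work \cite{Ram}. The new ingredients are the chains and their construction under the symmetry constraint.

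\medskip

\noindent{\bf Notations and conventions:} in Sections 2 to 5 we keep the hypotheses of Theorem A and fix $p\in\Sigma$. If $p$ is odd then $\mu_p\not\subset K$, since $c$ is trivial on $K\cap\Q(\mu_m)$. The extension $K_n/K$ is totally ramified at the primes $\fl\mid\ell$, unramified elsewhere and split at infinity. We have $\Gal(K_n/\Q)=G\times\langle\gamma\rangle$. We write $N$ for the norm down to $K$, and $\nu_j=((1+T)^{p^j}-1)/T$. Divisors and classes are written additively.

The ring $\Z_p[G]$ is a product of matrix algebras over unramified extensions $\OO$ of $\Z_p$, one for each simple $\F_p[G]$-module $M$. We write $X_M$ for the corresponding component of a module $X$, and fix a primitive idempotent $\eps=\eps_M$ in that factor. The functor $X_M\mapsto\eps X$ is an equivalence with the category of $\OO$-modules. A \emph{basis} of a finite $\OO$-module is a family $x_1,\dots,x_r$ exhibiting it as $\bigoplus(\OO/p^{e_i})x_i$ with $e_1\ge\dots\ge e_r\ge1$. For $\eps X$, the sum $\sum e_i$ is the multiplicity of $M$ in $X$.

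We denote by $G_F$ the absolute Galois group of a field $F$, by $M^*$ the dual of $M$, and by $\omega$ the mod $p$ cyclotomic character. We fix a group isomorphism $\log:\mu_p\to\F_p$, and regard local invariants of classes killed by $p$ as elements of $\F_p$.

\section{Class groups along the tower}

Let $\mathcal E=(\OO_K^\times\otimes\Z_p)^+$ and $E=\mathcal E\otimes\F_p$. The module $\mathcal E$ is torsion free and $p\nmid\#G$, so the Dirichlet--Herbrand unit theorem gives $E\simeq\F_p[G/\langle c\rangle]^+$. Put
\[
V=\Hom(C^+,\F_p),\qquad W=\{a\in K^\times/K^{\times p}:\ \dv a\equiv0\bmod p\}^+ .
\]
We view the elements of $V$ as unramified characters of $G_K$, trivial at infinity. Sending $a$ to the class of $\frac1p\dv a$ gives an exact sequence
\[
0\longrightarrow E\longrightarrow W\stackrel{\pi}{\longrightarrow}C^+[p]\longrightarrow0 .
\]
If $p=2$, Kummer theory identifies $V$ with a submodule of $W$.

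Given $\ell$, let $V_0\subseteq V$ and $W_0\subseteq W$ be the submodules of elements that are locally trivial at all $\fl\mid\ell$. We call $\ell$ \emph{suitable} if $E\to((\OO_K/\ell)^\times\otimes\F_p)^+$ is onto.

\begin{lemma}\label{lemma:norm}
Let $\ell$ be suitable. Let $a\in(K^\times\otimes\Z_p)^+$ satisfy $\dv a=N\fA$, where $\fA$ is a $\Z_p$-divisor of $K_n$ prime to $\ell$. Then there are $u\in\mathcal E$, $\alpha\in K_n^\times\otimes\Z_p$ and a $\Z_p$-divisor $\fB$ with
\[
au=N\alpha,\qquad \dv\alpha=\fA+T\fB .
\]
If $a$ is trivial in $(\OO_K/\ell)^\times\otimes\F_p$, we can take $u$ to be a $p$-th power. If $a$ and $\fA$ lie in the image of $\eps$, we can assume the same for $u$, $\alpha$ and $\fB$.
\end{lemma}

\begin{proof}
By Nakayama's lemma $\mathcal E$ maps onto $((\OO_K/\ell)^\times\otimes\Z_p)^+$. Choose $u$ such that $au$ is trivial in this group. Under the extra hypothesis $u$ can be chosen to be a $p$-th power. Then $au$ is a local norm above $\ell$. It is also one at the other places, since they are unramified and its divisor is a norm. Hasse's norm theorem, tensored with $\Z_p$, gives $\alpha$. The divisor $\dv\alpha-\fA$ has norm zero, and divisors form a permutation module, so it has the form $T\fB$. For the last claim apply $\eps$ to both equations.
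\end{proof}

\begin{lemma}\label{lemma:genus}
For $j\le n$ the norm $C_n\to C_j$ is onto, and its kernel is contained in $\nu_jC_n$. If $\ell$ is suitable, the norm induces an isomorphism $C_n^+/TC_n^+\simeq C^+$.
\end{lemma}

\begin{proof}
The first claim is the usual argument of Iwasawa theory (compare \cite[\S13.3]{Was}). Let $H$ be the Hilbert $p$-class field of $K_n$, and let $\tilde\gamma\in\Gal(H/K)$ be the lift of $\gamma$ to an inertia group above $\ell$. Every non-trivial inertia group is generated by an element $y\tilde\gamma$ with $y\in C_n$, and $(y\tilde\gamma)^{p^j}=(\nu_jy)\tilde\gamma^{p^j}$. The commutator subgroup of $\Gal(H/K_j)$ is $\nu_jTC_n$. So $C_j$ is the quotient of $C_n$ by $\nu_jTC_n$ and these elements $\nu_jy$.

Now take a class in $C_n^+$ with trivial norm, and represent it by a $\Z_p$-divisor $\fA$ in the plus part, prime to $\ell$. Lemma~\ref{lemma:norm} shows that the class lies in $TC_n$, hence in $TC_n^+$.
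\end{proof}

The next result is the reason why information modulo $(p,T)$ suffices.

\begin{prop}\label{prop:fitting}
Let $\fm=(p,T)\subset\OO[[T]]$, and let $X$ be an $\OO[[T]]$-module generated by $x_1,\dots,x_r$. Suppose that for some integers $e_1\ge\dots\ge e_r\ge1$ there are relations
\[
Ty_0=0,\qquad p^{e_i}x_i+Ty_i=0\quad(1\le i\le r),
\]
where $y_i\in x_{i+1}+\fm X$ for $0\le i<r$, and $y_r\in X$ is arbitrary. Then $X$ is killed by
\[
J=\prod_{i=1}^r(T,p^{e_i}).
\]
This ideal contains $T^r$, and it contains $p^j$ and $\nu_j$ for all $j\ge e_1+\dots+e_r$.
\end{prop}

\begin{proof}
Since the $e_i$ decrease, $J$ is generated by the elements $t_j=T^jp^{e_{j+1}+\dots+e_r}$, $0\le j\le r$. Write $y_i=\sum_j b_{ij}x_j$, with $b_{ij}\equiv\delta_{i+1,j}\pmod\fm$ for $i<r$. Let $R$ be the $(r+1)\times r$ matrix of the relations, with rows numbered $0,\dots,r$. Let $R'$ be obtained from $R$ by replacing $b_{ij}$ by $\delta_{i+1,j}$ for all $i<r$.

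Put $I_0=(T)$ and $I_i=(T,p^{e_i})$. Row $i$ of $R$ and of $R'$ has entries in $I_i$, and row $i$ of $R-R'$ has entries in $\fm I_i$. The product of any $r$ of the ideals $I_0,\dots,I_r$ lies in $J$. So the maximal minors of $R$ lie in $J$, and are congruent to those of $R'$ modulo $\fm J$.

Delete row $j$ from $R'$. Rows $0,\dots,j-1$ only involve columns $1,\dots,j$, where they form a triangular block with $T$ on the diagonal. The complementary block is $\operatorname{diag}(p^{e_{j+1}},\dots,p^{e_r})$ plus a multiple of $T$. Expanding its determinant, we see that the minor is congruent to $\pm t_j$ modulo $(t_{j+1},\dots,t_r)$. Hence the maximal minors of $R'$ generate $J$. By Nakayama's lemma so do those of $R$, and they kill $X$.

Finally, $\nu_j=\sum_{k=1}^{p^j}\binom{p^j}{k}T^{k-1}$, and $\binom{p^j}{k}$ has valuation $j-v_p(k)\ge j-(k-1)$. If $j\ge\sum e_i$, the $k$-th term is therefore a multiple of $t_{k-1}$ for $k\le r$, and of $t_r$ for $k>r$.
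\end{proof}

For abelian fields the resulting degree cannot be lowered, even with a composite conductor.

\begin{prop}\label{prop:lower}
Suppose that $K$ is real and abelian. Let $k/\Q$ be any real cyclic extension of degree $p^n$. If $C$ capitulates in $Kk$, then $n\ge\lambda$.
\end{prop}

\begin{proof}
Let $\Gamma=\Gal(Kk/K)$ and $X=\OO_{Kk}^\times\otimes\Z_p$. The capitulation kernel embeds $G$-equivariantly in $H^1(\Gamma,X)$. For $M$ non-trivial, $\eps X\otimes\Q_p$ is free of rank one over $\OO[1/p][\Gamma]$. So $\eps X$ has Herbrand quotient $1$, and $H^1(\Gamma,\eps X)$ has the same length as $\hat H^0(\Gamma,\eps X)$. The latter is a quotient of $\eps\mathcal E/p^n\simeq\OO/p^n$. Thus $\eps C$ has length at most $n$.
\end{proof}

\section{The triple symbol}

For each $a\in W$ fix a Kummer cocycle $\kappa_a:G_K\to\mu_p$. If $\psi\in V$, all local invariants of $\psi\cup\kappa_a$ vanish, because $\psi$ is unramified and the valuations of $a$ are multiples of $p$. So we can fix a continuous cochain $\eta:G_K\to\mu_p$ with
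\begin{equation}\label{eq:eta}
d\eta=\psi\cup\kappa_a .
\end{equation}
Identifying $\mu_p$ with $\F_p$ by $\log$, this says that
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\omega&\omega\psi&-\eta\\0&\omega&\kappa_a\\0&0&1\end{pmatrix}
\end{equation}
is a representation of $G_K$. Let $L_0$ be the smallest Galois extension of $\Q$ containing $K(\mu_p)$ and the fields cut out by these finitely many representations. It is a $p$-extension of $K(\mu_p)$. Let $S$ consist of $p$ and the primes ramified in $L_0$.

In this section we assume that $\ell\notin S$, that $\ell\equiv1\pmod{2p}$, and that every $q\in S$ is a $p$-th power modulo $\ell$. The last condition means that $q$ splits in $k_1$. Let $\chi:G_K\to\F_p$ be the character of $K_1/K$ with $\chi(\gamma)=1$.

\begin{prop}\label{prop:reciprocity}
Let $\psi\in V_0$ and $a\in W_0$.
\begin{enumerate}
\item There are $\alpha\in K_1^\times$ and a divisor $\fB$ of $K_1$ such that $N\alpha$ represents $a$ and $\dv\alpha\equiv T\fB\pmod p$.
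\item For any such $\alpha$ and $\fB$, and any cochain $\eta$ on $\Gal(L_0/K)$ satisfying \eqref{eq:eta},
\begin{equation}\label{eq:reciprocity}
\psi(N\fB)=\pm\sum_{\fl\mid\ell}\inv_\fl(\eta\cup\chi),
\end{equation}
with a sign depending only on conventions.
\end{enumerate}
\end{prop}

Note that $\psi$ vanishes on a decomposition group at $\fl$, so that $\eta$ restricts there to an unramified homomorphism.

\begin{proof}
(1) The norm from $K_1$ is onto on class groups. So $a$ has a representative with divisor $pN\fA$, where $\fA$ is prime to $\ell$. This representative is a local norm everywhere, hence equals some $N\alpha$. Then $\dv\alpha-p\fA$ has norm zero, and so has the form $T\fB$.

(2) Put $b=N\alpha$, and choose $b^{1/p}$ so that its Kummer cocycle is $\kappa=\kappa_a$. Let $\theta=\prod_{i=0}^{p-1}\gamma^i(\alpha)^i$. From the identity $(\gamma-1)\sum_i i\gamma^i=p-\sum_i\gamma^i$ we get
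\begin{equation}\label{eq:theta}
\gamma\theta/\theta=\alpha^p/b,\qquad w(\theta)\equiv-v(N\fB)\pmod p
\end{equation}
for every prime $w$ of $K_1$ above a prime $v\nmid\ell$ of $K$.

For $x\in G_K$ choose an integer $i\ge0$ congruent to $\chi(x)$, and put
\[
u(x)=(b^{1/p})^{-i}\prod_{0\le j<i}\gamma^j(\alpha),\qquad \xi(x)=\frac{x(\theta^{1/p})}{\theta^{1/p}\,u(x)} .
\]
The value $u(x)$ does not depend on $i$, and $u(x)^p=x\theta/\theta$. So $\xi$ takes values in $\mu_p$. One has $u(x)\,x(u(y))/u(xy)=\kappa(x)^{-\chi(y)}$, whence $d\xi=\kappa\cup\chi$. On $G_{K_1}$ the cochain $\xi$ is a Kummer cocycle of $\theta$.

It follows that $z=\eta\cup\chi+\psi\cup\xi$ is a $2$-cocycle with values in $\mu_p$. Its local invariants add up to zero, and we compute them.
\begin{itemize}
\item At an infinite place $\chi$ and $\psi$ vanish, so $z=0$.
\item At a place $v$ above $S$ the character $\chi$ vanishes, and $z$ is the cup product of $\psi$ with the Kummer class of $\theta$. As $\psi$ is unramified, $\inv_vz=\pm w(\theta)\psi(\Frob_v)$.
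\item At a finite place $v$ not above $S\cup\{\ell\}$, the cochains $\kappa,\eta,\chi,\psi$ are unramified. Since $H^2(\hat\Z,\mu_p)=0$, we have $\kappa\cup\chi=d\xi_0$ with $\xi_0$ unramified, and the cocycle $\eta\cup\chi+\psi\cup\xi_0$ is a coboundary. So $z$ is cohomologous to $\psi\cup(\xi-\xi_0)$. The cocycle $\xi-\xi_0$ agrees on inertia with the Kummer cocycle of $\theta$. Hence again $\inv_vz=\pm w(\theta)\psi(\Frob_v)$, with the same sign.
\item At $\fl\mid\ell$ we have $z=\eta\cup\chi$.
\end{itemize}
Now use \eqref{eq:theta} and the fact that $\psi$ kills the primes above $\ell$.
\end{proof}

We denote by $A(\psi,a)$ the common value of the two sides of \eqref{eq:reciprocity}. It is independent of $\alpha$, $\fB$ and $\eta$.

\begin{coro}\label{coro:symmetry}
The map $A:V_0\times W_0\to\F_p$ is bilinear and $G$-invariant. If $p=2$, its restriction to $V_0\times V_0$ is symmetric.
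\end{coro}

\begin{proof}
The first claim is clear from the left side of \eqref{eq:reciprocity}, as $G$ commutes with $\gamma$. Let $p=2$ and $d\eta=\psi\cup\psi'$ with $\psi,\psi'\in V_0$. Then $d(\eta+\psi\psi')=\psi'\cup\psi$, and the pointwise product $\psi\psi'$ vanishes on the decomposition groups above $\ell$. So the right side is symmetric.
\end{proof}

For $y\in C_n^+$ let $\bar y\in C^+/p$ be the class of $Ny$.

\begin{prop}\label{prop:relations}
Assume also that $\ell$ is suitable, and let $n,e\ge1$. Let $\tilde x\in\eps C_n^+$ and $a\in\eps W_0$ satisfy $\pi(a)=p^{e-1}N\tilde x$. Let $t\in\eps C^+/p$ satisfy $\psi(t)=A(\psi,a)$ for all $\psi\in V_0$. Then there is $y\in\eps C_n^+$ with
\[
p^e\tilde x+Ty=0,\qquad\bar y=t .
\]
\end{prop}

\begin{proof}
All elements below are taken in the image of $\eps$. Represent $\tilde x$ by a $\Z_p$-divisor $\fA$ prime to $\ell$. Then $p^eN\fA=\dv a'$ for some $a'\in K^\times\otimes\Z_p$. The class of $a'$ in $W$ has the same image under $\pi$ as $a$, so after changing $a'$ by a unit this class is $a$. By Lemma~\ref{lemma:norm} there are $\alpha$ and $\fB$ such that $N\alpha$ has class $a$ and $\dv\alpha=p^e\fA+T\fB$. The class $y'$ of $\fB$ satisfies $p^e\tilde x+Ty'=0$.

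Taking norms to $K_1$ and reducing modulo $p$, we obtain a pair as in Proposition~\ref{prop:reciprocity}(1). So $\psi(\bar y')=A(\psi,a)$ for all $\psi\in V_0$, and $t-\bar y'$ is killed by $V_0$. It is therefore a combination of classes of primes above $\ell$. These primes are norms of primes of $K_n$ fixed by $\gamma$. Adding the corresponding combination of the latter to $y'$, and applying $\eps$, gives $y$.
\end{proof}

\section{Chains}

This section is linear algebra. Let $X$ be a finite $\Z_p[G]$-module. Let $M$ be a constituent of $X$, and let $p^e$ be the exponent of $X_M$. A simple submodule $Y$ of $X_M/p$ is \emph{leading} if it is not contained in the image of $X_M[p^{e-1}]$. In that case a generator of $\eps Y$ lifts to an element of maximal order of $\eps X$. So $Y$ is the image of a direct summand $Z_M$ of $X_M$ with $\eps Z_M\simeq\OO/p^e$.

Choose a submodule $B_M\simeq M^*$ of $\Hom(X,\F_p)$ that kills $X_M[p^{e-1}]$. Any simple submodule of $X_M/p$ not killed by $B_M$ is leading.

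Let $\mathcal W$ be a finite $\F_p[G]$-module, and let $\pi:\mathcal W\to X[p]$ and $\beta:\mathcal W\to X/p$ be $G$-maps. An \emph{$M$-chain} for $\beta$ is a basis $x_1,\dots,x_r$ of $\eps X$, together with $a_0,\dots,a_{r-1}\in\eps\mathcal W$, such that
\[
\pi(a_0)=0,\qquad\pi(a_i)=p^{e_i-1}x_i\quad(1\le i<r),\qquad\beta(a_i)=x_{i+1}\bmod p\quad(0\le i<r).
\]
We identify $\beta$ with the invariant pairing $(\psi,a)\mapsto\psi(\beta(a))$ on $\mathcal V\times\mathcal W$, where $\mathcal V=\Hom(X,\F_p)$.

\begin{prop}\label{prop:chains}
Suppose that $\pi$ is onto, and that for each constituent $M$ of $X$ we are given a submodule $u_M\simeq M$ of $\ker\pi$. Let $D$ be a module embedded in both $\mathcal V$ and $\mathcal W$, with $D=0$ unless $p=2$. Then there is a $G$-map $\beta$, symmetric on $D\times D$, that has an $M$-chain for every constituent $M$.

For all $M$ such that $u_{M^*}$ is undefined or not contained in $D$, we can moreover prescribe $\beta|_{u_M}$ to be any embedding with leading image.
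\end{prop}

\begin{proof}
We use induction on $\#X$. Put $u=\bigoplus u_M$. As $u$ is multiplicity free, $D\cap u$ is the sum of those $u_M$ that lie in $D$.

\smallskip
\noindent\emph{Step 1: the restriction to $u$.} We construct a $G$-map $y:u\to X/p$ such that
\begin{itemize}
\item[(a)] each $y(u_M)$ is leading;
\item[(b)] the pairing defined by $y$ on $(D\cap u)\times u$ has no left kernel, and is symmetric on $(D\cap u)\times(D\cap u)$.
\end{itemize}
If $p=2$, choose perfect invariant pairings $b_M:u_{M^*}\times u_M\to\F_2$ whenever both modules are defined, with $b_{M^*}$ the transpose of $b_M$. This is possible also for $M\simeq M^*$: if an invariant form $b\ne0$ is not symmetric, then $b+b^t$ is symmetric and non-zero.

If $u_{M^*}$ is undefined or not contained in $D$, let $y|_{u_M}$ be any embedding with leading image. Otherwise, $u_{M^*}$ and $B_M$ are simple submodules of $\mathcal V$ isomorphic to $u_M^*$, and they are either equal or independent. In both cases there is a $G$-map $\mathcal V\to u_M^*$ given by $b_M$ on $u_{M^*}$ and non-zero on $B_M$. Let $y|_{u_M}$ be its dual. Then (a) holds. If $u_{M'}\subseteq D$, then $M'$ occurs in $\mathcal V$, so $M'=M^*$ for a constituent $M$ of $X$, and $u_{M'}$ pairs with $u_M$ through $b_M$. This gives (b).

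\smallskip
\noindent\emph{Step 2: the smaller problem.} Let $Z_M$ be a summand of $X_M$ lifting $y(u_M)$ as above, and put $X'=X/\bigoplus Z_M$. Then $\mathcal V'=\Hom(X',\F_p)$ is the annihilator of $y(u)$ in $\mathcal V$. Put $\mathcal W'=\mathcal W/u$. The induced map $\pi':\mathcal W'\to X'[p]$ is onto, since $X\to X'$ splits. For each constituent $M$ of $X'$, choose a submodule $u'_M\subseteq\mathcal W'$ that $\pi$ maps isomorphically onto $Z_M[p]$. It lies in $\ker\pi'$. By (b), $D'=D\cap\mathcal V'$ meets $u$ trivially, so it embeds in $\mathcal W'$. The induction hypothesis provides $\beta':\mathcal W'\to X'/p$.

\smallskip
\noindent\emph{Step 3: gluing.} The pairings $y$ on $\mathcal V\times u$ and $\beta'$ on $\mathcal V'\times\mathcal W$ both vanish on $\mathcal V'\times u$. So they have a common invariant extension $\beta$. We may change it by any invariant pairing on $\mathcal V/\mathcal V'\times\mathcal W/u$. By semisimplicity we may thus change its restriction to $D\times D$ by any invariant pairing on $D/D'\times D/(D\cap u)$.

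Write $D=D'\oplus(D\cap u)\oplus D''$. The blocks of $\beta|_{D\times D}$ that we cannot change are those in row $D'$ or in column $D\cap u$. The two diagonal blocks among them are symmetric, by induction and by (b). The others are $(D',D\cap u)$, $(D',D'')$ and $(D'',D\cap u)$, and their transposed blocks are all free. Hence we can make $\beta$ symmetric on $D\times D$.

\smallskip
\noindent\emph{Step 4: the chains.} If $M$ does not occur in $X'$, a generator $x_1$ of $\eps Z_M$ and the element $a_0\in\eps u_M$ with $y(a_0)=x_1\bmod p$ form an $M$-chain. Otherwise, let $x'_2,\dots,x'_r$ and $a'_1,\dots,a'_{r-1}$ be an $M$-chain for $\beta'$. The chains we construct always start in the given submodule, so we may assume inductively that $a'_1\in\eps u'_M$.

Lift each $a'_i$ to $a_i\in\eps\mathcal W$. Since $a'_1\ne0$, we have $\pi(a_1)=p^{e_1-1}x_1$ for a generator $x_1$ of $\eps Z_M\simeq\OO/p^{e_1}$. Lift each $x'_i$ to $x_i\in\eps X$ of the same order $p^{e_i}$. For $2\le i<r$, the difference $\pi(a_i)-p^{e_i-1}x_i$ lies in $\eps Z_M[p]$, and we remove it by adding a multiple of $p^{e_1-e_i}x_1$ to $x_i$. Then $x_1,\dots,x_r$ is a basis. Take $a_0\in\eps u_M$ with $y(a_0)=x_1\bmod p$. For $i\ge1$, the difference $\beta(a_i)-x_{i+1}$ is a multiple of $x_1$ modulo $p$, and we remove it by adding a multiple of $a_0$ to $a_i$.
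\end{proof}

\section{Auxiliary primes}

\subsection{The governing field}
Put
\[
F=K(\mu_m,\ q^{1/p}:q\in S),\qquad L=L_0F,\qquad \mathcal P=\Gal(L/K(\mu_m)),\qquad \mathcal Q=\Gal(L/F).
\]
Both $\mathcal P$ and $\mathcal Q$ are normal $p$-subgroups of $\Gal(L/\Q)$, and $[\mathcal P,\mathcal P]\subseteq\mathcal Q$. Let $f$ be the order of $\sigma$. By hypothesis $\sigma$ extends to an automorphism of $K(\mu_m)$ fixing $\mu_m$. As $p\nmid f$, this lifts to an element $\tilde\sigma\in\Gal(L/\Q)$ of order $f$. We will use the standard fact that an equivariant surjection between finite $p$-groups with an action of $\langle\tilde\sigma\rangle$ is surjective on fixed points.

Let $U=V\oplus W$ if $p$ is odd, and $U=W\supseteq V$ if $p=2$. An element $\tau\in\mathcal P$ defines a linear form $\tau^*$ on $U$, by $\psi\mapsto\psi(\tau)$ and $a\mapsto\log\kappa_a(\tau)$. The map $\tau\mapsto\tau^*$ is a $\tilde\sigma$-equivariant homomorphism.

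\begin{lemma}\label{lemma:independent}
The map $\mathcal Q\to U^*$ is onto.
\end{lemma}

\begin{proof}
As $[K(\mu_p):K]$ is prime to $p$, both $V$ and $W$ embed in $\Hom(G_{K(\mu_p)},\F_p)$. For the action of $\Gal(K(\mu_p)/\Q)$ on this group, the constituents of $V$ are non-trivial simple $G$-modules $M$, and those of $W$ have the form $M\otimes\omega^{-1}$ with $M$ non-trivial. If $p$ is odd, $\omega$ does not factor through $G$, so the two images are independent. In all cases no constituent of the image of $U$ is $1$ or $\omega^{-1}$. But these are the only constituents of $\Hom(\Gal(F/K(\mu_p)),\F_p)$. So no non-zero element of $U$ vanishes on $G_F$.
\end{proof}

By \eqref{eq:matrix}, a cochain $\eta$ on $\Gal(L/K)$ satisfying \eqref{eq:eta} restricts to a homomorphism on $[\mathcal P,\mathcal P]$, and
\[
\log\eta([x,y])=y^*(\psi)x^*(a)-x^*(\psi)y^*(a)\qquad(x,y\in\mathcal P).
\]
So for $z\in[\mathcal P,\mathcal P]$ the value $\Phi_z(\psi,a)=\log\eta(z)$ depends neither on $\eta$ nor on the Kummer cocycle of $a$. The map $z\mapsto\Phi_z$ is a $\tilde\sigma$-equivariant homomorphism to the group of pairings on $V\times W$.

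\begin{lemma}\label{lemma:commutators}
Let $V_0\subseteq V$ and $W_0\subseteq W$ be submodules, and let $\Phi$ be a $G$-invariant pairing on $V_0\times W_0$. If $p=2$, assume that $V_0\subseteq W_0$ and that $\Phi$ is symmetric on $V_0\times V_0$. Then there is $z\in[\mathcal P,\mathcal P]$, commuting with $\tilde\sigma$, such that $\Phi_z$ is $G$-invariant and restricts to $\Phi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:independent}, the pairings $\Phi_z$ are exactly the restrictions to $V\times W$ of the alternating forms on $U$. It is therefore enough to extend $\Phi$ to a $G$-invariant alternating form on $U$, and to take fixed points under $\tilde\sigma$. For odd $p$ the extension exists because $U=V\oplus W$. For $p=2$, semisimplicity gives an invariant symmetric extension to $W$. Its diagonal $w\mapsto\Phi(w,w)$ is an invariant linear form, which vanishes since $W$ has no trivial constituent.
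\end{proof}

\subsection{The choice of Frobenius}
Let $\tau\in\mathcal Q$ commute with $\tilde\sigma$, and put $g_\tau=\tilde\sigma\tau^{1/f}$, the root being taken in the $p$-group $\langle\tau\rangle$. Let $\ell\notin S$ be unramified in $L$, and suppose that some prime of $L$ above $\ell$ has Frobenius $g_\tau$. Let $\fl$ be the prime of $K$ below it. The Frobenius over $K$ is $g_\tau^f=\tau$.

Then $\ell\equiv1\pmod m$. Each $q\in S$ is a $p$-th power modulo $\ell$, since $g_\tau$ fixes $\mu_p$ and $g_\tau^f$ fixes $q^{1/p}$. So Section 3 applies to $\ell$.

Let $P$ be the module of $\F_p$-valued functions on $G/\langle\sigma\rangle$, and define a $G$-map
\[
\rho_\tau:U\to P^+,\qquad\rho_\tau(u)(s)=\tau^*(s^{-1}u).
\]
The primes above $\ell$ are the $s\fl$ with $s\in G/\langle\sigma\rangle$. On $V$ the map $\rho_\tau$ records the values at these primes. On $W$ it is reduction modulo $\ell$, followed by an isomorphism $(\OO_K/\ell)^\times\otimes\F_p\simeq P$. Therefore
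\[
V_0=V\cap\ker\rho_\tau,\qquad W_0=W\cap\ker\rho_\tau,
\]
and $\ell$ is suitable if and only if $\rho_\tau(E)=P^+$. Every $G$-map $U\to P^+$ comes from a $\sigma$-invariant linear form on $U$. By Lemma~\ref{lemma:independent} it is thus $\rho_\tau$ for some $\tau$.

\begin{lemma}\label{lemma:governed}
The generator $\gamma$ can be chosen so that $A$ depends only on $\tau$. Call it $A_\tau$. If $z\in[\mathcal P,\mathcal P]$ commutes with $\tilde\sigma$ and $\Phi_z$ is $G$-invariant, then $\rho_{\tau z}=\rho_\tau$ and
\[
A_{\tau z}=A_\tau+[G:\langle\sigma\rangle]\,\Phi_z\quad\text{on }V_0\times W_0 .
\]
\end{lemma}

\begin{proof}
Since $\chi$ is ramified at $\fl$, the form $\eta\mapsto\pm\inv_\fl(\eta\cup\chi)$ is non-zero on the line of unramified homomorphisms to $\mu_p$. Changing $\gamma$ rescales $\chi$, so we can arrange that this form is $\eta\mapsto\log\eta(\Frob_\fl)$.

Lift each $s\in G/\langle\sigma\rangle$ to $\tilde s\in G_\Q$, and put $\eta^s(x)=\tilde s^{-1}\eta(\tilde sx\tilde s^{-1})$. This cochain satisfies \eqref{eq:eta} for $s^{-1}\psi$ and a Kummer cocycle of $s^{-1}a$. As $\chi$ comes from $\Q$, transport of structure turns \eqref{eq:reciprocity} into
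\[
A(\psi,a)=\sum_{s\in G/\langle\sigma\rangle}\log\eta^s(\tau).
\]
This depends only on $\tau$. We have $z^*=0$, so $\rho_{\tau z}=\rho_\tau$, and replacing $\tau$ by $\tau z$ adds $\Phi_z(s^{-1}\psi,s^{-1}a)=\Phi_z(\psi,a)$ to each term.
\end{proof}

\begin{prop}\label{prop:auxiliary}
There is $\tau\in\mathcal Q$, commuting with $\tilde\sigma$, such that the primes $\ell$ with Frobenius $g_\tau$ are suitable and have the following property. For each constituent $M$ of $C^+$ there are a basis $x_1,\dots,x_r$ of $\eps C$ and elements $a_0,\dots,a_{r-1}\in\eps W_0$ such that $\pi(a_0)=0$, $\pi(a_i)=p^{e_i-1}x_i$ for $i\ge1$, and
\[
A(\psi,a_i)=\psi(x_{i+1})\qquad(\psi\in V_0,\ 0\le i<r).
\]
\end{prop}

\begin{proof}
Take $X=C^+$ in Section 4, with submodules $B_M\subseteq V$. Call a constituent $M$ of $C^+$ \emph{split} if $M^\sigma\ne0$. This holds exactly when $M$, or equivalently $M^*$, occurs in $P^+$.

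Since $c\in\langle\sigma\rangle$, the module $P^+$ is a quotient of $E$. There is a $G$-map $\rho:U\to P^+$ which is surjective on $E$ and injective on $B_M$ for each split $M$. Indeed, we can work in the component of type $M^*$. If $B_M\not\subseteq E$, we define $\rho$ on $E$ and on $B_M$ independently. If $B_M\subseteq E$, we choose the surjection to be non-zero on $B_M$. Write $\rho=\rho_{\tau_0}$. This determines $V_0$ and $W_0$, and $V_0\subseteq W_0$ if $p=2$. As $W=W_0+E$, the map $\pi$ is still surjective on $W_0$.

For split $M$ we have $B_M\not\subseteq V_0$. So the annihilator of $V_0$ in $C^+/p$ contains a submodule $Y_M\simeq M$ not killed by $B_M$, and $Y_M$ is leading. Let $Y$ be the sum of these modules, put $\mathcal W=W_0\oplus Y$, and extend $\pi$ by zero on $Y$. For split $M$ put $u_M=Y_M$. For the other constituents, $E_M$ is non-zero because $M$ is even, and it lies in $W_0$. Let $u_M$ be a simple submodule of it. Put $D=0$ if $p$ is odd, and $D=V_0\subseteq W_0$ if $p=2$.

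Proposition~\ref{prop:chains} gives a map $\beta:\mathcal W\to C^+/p$, symmetric on $D\times D$, with an $M$-chain for every $M$. If $M$ is split and $u_{M^*}$ is defined, then $u_{M^*}\subseteq Y$ is not contained in $D$. So we can take $\beta$ to be the inclusion on $Y$.

By Chebotarev's theorem $g_{\tau_0}$ is a Frobenius element, so Corollary~\ref{coro:symmetry} applies to $A_{\tau_0}$. The pairing
\[
\Phi(\psi,a)=[G:\langle\sigma\rangle]^{-1}\bigl(\psi(\beta(a))-A_{\tau_0}(\psi,a)\bigr)
\]
on $V_0\times W_0$ therefore satisfies the hypotheses of Lemma~\ref{lemma:commutators}. Take $z$ from that lemma and put $\tau=\tau_0z$. By Lemma~\ref{lemma:governed}, $A_\tau(\psi,a)=\psi(\beta(a))$. Finally, project the elements of each chain from $\mathcal W$ to $W_0$. This changes neither their images under $\pi$ nor their pairings with $V_0$.
\end{proof}

\section{Proof of main theorems}

\begin{thmA}
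Let $K/\Q$ be a finite Galois extension with group $G$. Let $\sigma\in G$, let $\Sigma$ be a finite set of primes and let $m$ be a positive integer, such that:
\begin{itemize}
\item every $p\in\Sigma$ is prime to $\#G$, and $2p^{\max(1,\lambda_p)}$ divides $m$;
\item $c\in\langle\sigma\rangle$;
\item $\sigma$ is trivial on $K\cap\Q(\mu_m)$.
\end{itemize}
Then there is a set of positive density of primes $\ell\equiv1\pmod m$, with Frobenius in $G$ conjugate to $\sigma$, such that for all $p\in\Sigma$ and all $n\ge\lambda=\lambda_p$ with $\ell\equiv1\pmod{2p^n}$:
\begin{itemize}
\item $C^+$ capitulates in $K_\lambda$;
\item the norm $C_n^+\to C_\lambda^+$ is an isomorphism;
\item $C_n^+$ is killed by $p^\lambda$ and by $(\gamma-1)^\lambda$.
\end{itemize}
\end{thmA}

\begin{proof}
For each $p\in\Sigma$, Proposition~\ref{prop:auxiliary} gives a field $L$ and an element $g_\tau\in\Gal(L/\Q)$. These fields are $p$-extensions of $K(\mu_m)$ for distinct primes $p$, so they are linearly disjoint over $K(\mu_m)$. The elements $g_\tau$ agree on $K(\mu_m)$, hence have a common extension to the compositum. By Chebotarev's theorem, a set of primes $\ell$ of positive density satisfies Proposition~\ref{prop:auxiliary} for all $p\in\Sigma$.

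Fix such an $\ell$, a prime $p\in\Sigma$, and $n\ge1$ with $\ell\equiv1\pmod{2p^n}$. Let $M$ be even and put $X=\eps C_n$. By Lemma~\ref{lemma:genus}, the map $y\mapsto\bar y$ identifies $X/\fm X$ with $\eps C/p$. So $X=0$ if $M$ does not occur in $C$.

Otherwise, lift the basis of Proposition~\ref{prop:auxiliary} to elements $\tilde x_1,\dots,\tilde x_r$ of $X$. They generate $X$ over $\OO[[T]]$. Apply Proposition~\ref{prop:relations} to $a_i$ with $t=x_{i+1}\bmod p$, taking $(\tilde x,e)=(0,1)$ if $i=0$ and $(\tilde x,e)=(\tilde x_i,e_i)$ if $1\le i<r$. We obtain
\[
Ty_0=0,\qquad p^{e_i}\tilde x_i+Ty_i=0\quad(1\le i<r),\qquad y_i\in\tilde x_{i+1}+\fm X\quad(0\le i<r).
\]
Also $p^{e_r}\tilde x_r\in TX$ by Lemma~\ref{lemma:genus}. Since $r\le\sum e_i\le\lambda$, Proposition~\ref{prop:fitting} shows that $p^\lambda$, $T^\lambda$ and $\nu_\lambda$ kill $X$. Hence they kill $C_n^+$.

This proves the third assertion, and the second follows from Lemma~\ref{lemma:genus}. For the first we may assume $\lambda\ge1$ and take $n=\lambda$. The norm $C_\lambda^+\to C^+$ is onto, so the image of $C^+$ in $C_\lambda$ is $\nu_\lambda C_\lambda^+=0$.
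\end{proof}

\begin{thmB}
Let $K$ be a totally real field whose Galois closure has degree $d$, and let $m$ be a positive integer. There is a set of positive density of primes $\ell\equiv1\pmod m$ such that every ideal class of $K$ of order prime to $d$ capitulates in $K(\mu_\ell)$.

Given $p\nmid d$, there is an integer $\lambda$, depending only on $K$ and $p$, for which we can also require that the groups $C_n$ with $n\ge\lambda$ all have the same order and are killed by $p^\lambda$ and $(\gamma-1)^\lambda$.
\end{thmB}

\begin{proof}
Let $\Sigma$ consist of the primes not dividing $d$ that divide the class number of $K$, together with the given prime. Apply Theorem A to the Galois closure $\tilde K$, with $\sigma=1$ and with $m$ replaced by a suitable multiple. As $\tilde K$ is totally real, the plus parts are the whole $p$-class groups. Since $p\nmid d$, extension of ideals identifies the $p$-class group of $K_n$ with the invariants of $\Gal(\tilde K/K)$ in that of $\tilde K_n$. This identification is compatible with $\gamma$, and with norms and extension between layers. So the three conclusions of Theorem A pass to $K$.
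\end{proof}

\begin{remark}
The hypothesis $p\nmid\#G$ is used in two essential ways. It gives the bases of $\eps C$ along which chains are built, and it lets us reach the required invariant pairing by summing over the primes above $\ell$. Both fail in general when $p$ divides $\#G$, and our argument gives no result in that case.
\end{remark}

\section{Example}

Let $K=\Q(\sqrt{32009})$ and $p=3$. This is the classical example of a real quadratic field with $C\simeq(\Z/3)^2$, so $\lambda=2$. The primes above a single $\ell$ generate a cyclic subgroup of $C$, so representing classes by ramified primes is not enough. By Proposition~\ref{prop:lower}, $C$ does not capitulate in the compositum of $K$ with any cyclic cubic field, although it has exponent $3$. Thus the integer $N$ in Gras's conjecture must in general be larger than $e$.

Take $\sigma\ne1$ and $m=18$. Let $\mathcal L$ be the set of primes $\ell\equiv1\pmod{18}$, outside $S$ and inert in $K$, modulo which every $q\in S$ is a cube. Here $P^+=0$, so every $\ell\in\mathcal L$ is suitable, with $V_0=V$ and $W_0=W$. The space $W$ has dimension $3$, and $E$ is the line spanned by the class $a_0$ of the fundamental unit. As $\sigma$ acts by $-1$ on both $V$ and $W$, all pairings are invariant. So $A$ corresponds to one of the $3^6$ linear maps $\beta:W\to C$.

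These maps occur equally often. Indeed, the Frobenius elements of the primes in $\mathcal L$ are equidistributed in the coset $\tilde\sigma\mathcal Q$. By the conjugacy of Sylow $2$-subgroups, the map $(x,\tau)\mapsto xg_\tau x^{-1}$ from $\mathcal Q\times\mathcal Q^{\tilde\sigma}$ to this coset is onto, with fibres of constant size. By Lemmas~\ref{lemma:commutators} and~\ref{lemma:governed}, translating $\tau$ shifts $A_\tau$ by an arbitrary pairing.

The map $\beta$ has a chain exactly when $x_1=\beta(a_0)$ is non-zero and $\beta(a_1)\notin\F_3x_1$, where $a_1$ is any element with $\pi(a_1)=x_1$. This holds for $8\cdot6\cdot9=432$ of the $729$ maps. For the corresponding primes, every $C_n$ is killed by
\[
J=(T,3)^2=(9,3T,T^2),
\]
which contains $\nu_2=9+36T+84T^2+\cdots$. Hence $C$ capitulates in the layer $K_2$, of degree $9$ over $K$, for a proportion at least $16/27$ of the primes in $\mathcal L$.

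\end{document}
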